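\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[square,authoryear]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Lie}{\mbox{\pounds}}
\newcommand{\Ein}{\mathit{Ein}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Junction conditions for general relativistic electromagnetic continua\\
\medskip
\Large A short variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
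Gay-Balmaz has shown that, for a covariant electromagnetic continuum coupled to
gravity, the critical points of the action with Gibbons--Hawking--York terms are
exactly the solutions of the field equations and of the Israel--Darmois and
electromagnetic junction conditions. We give a short, self-contained proof of this
theorem. An isotopy of spacetime brings the varied world-tube back to its original
position, after which a single first-variation formula gives both implications.
The variation of the action with respect to the position of the boundary is never
computed, and the Gauss--Codazzi equations are not used. The argument accounts for
the corners of the world-tube and needs no boundary hypothesis on the electric
current.
\end{abstract}

\tableofcontents

\section{Introduction}

A relativistic model of a magnetized star must say how the fields inside the matter
are joined to the fields outside. For gravity, the answer is the continuity of the
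first and second fundamental forms of the surface, see \cite{Da1927},
\cite{Is1966}. For electromagnetism, it is the continuity of the tangential parts
of the Faraday form and of the excitation form.

The main theorem of \cite[\S3]{GB2025}, which builds on \cite{GB2024}, derives these
conditions and all the field equations from one action principle, for an arbitrary
covariant fluid or solid. The action includes the Gibbons--Hawking--York (GHY) terms
of \cite{Yo1972} and \cite{GiHa1977} on both sides of the boundary. The metric, the
electromagnetic potential and the world-tube of the continuum are all varied.

Most of the original proof is devoted to the variation of the world-tube. That step
uses
\begin{itemize}
\item[\rm (a)] the variation of the Einstein--Hilbert and GHY terms under a
displacement of the boundary, taken from \cite{GB2024};
\item[\rm (b)] a divergence identity for the electromagnetic stress;
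\item[\rm (c)] a boundary identity for that stress, which assumes that the current
is tangent to the boundary;
\item[\rm (d)] the Gauss--Codazzi equations, which finally show that the resulting
surface equation follows from the other conditions.
\end{itemize}

\paragraph{Results of the paper.} We prove the same theorem without (a)--(d).
\begin{itemize}
\item[(i)] \textsf{One formula for all variations.} By covariance, a displacement
$\zeta$ of the world-tube enters the variation of the action only through
$\delta\g+\Lie_\zeta\g$ and $\delta A+\Lie_\zeta A$. A computation on a fixed region
therefore gives the whole first variation, formula \eqref{master} below, and the
theorem is read off from it.
\item[(ii)] \textsf{Corners.} The world-tube has corners, while the action has no
corner term. We show that the interior and exterior corner contributions cancel,
even if the two metrics assign different angles to the corner.
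\item[(iii)] \textsf{No hypothesis on the current.} The tangency assumed in (c)
follows from the critical point conditions, see Remark \ref{current}.
\end{itemize}
Nothing is imported from \cite{GB2024,GB2025} except definitions. Beyond calculus on
manifolds, we use only the Palatini identity and the contracted Bianchi identity,
see \cite{Wa1984}.

\paragraph{Comparison with the literature.} The closest earlier work is
\cite{HaKi1998}. For a barotropic fluid without electromagnetic field, these authors
hold the surface of the star fixed and justify this as a partial choice of gauge.
The first step of our proof is their idea, turned into an identity for the action of
\cite{GB2025}. The combination $\delta+\Lie_\zeta$ is the Lagrangian variation of
relativistic continuum mechanics, see \cite{Ca1973}, \cite{FrSc1975}. In
\cite{CaPo2024}, the Israel conditions are obtained by varying the metric induced on
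an interface, with corner terms left aside, and the familiar deduction of the matter
equation from the Bianchi identity is recalled. The other route, in which the
hypersurface is explicitly displaced, is taken in \cite{Mu2002} as well as in
\cite{GB2024,GB2025}.

Two of our three lemmas are classical, and we prove them to keep all the work in
view. Lemma \ref{stress} is the identity of \cite{Be1940} and \cite{Ro1940}. Lemma
\ref{gravity} is the variation of the gravitational action on a fixed region with
corners, see \cite{Ha1993}, \cite{BrLaYo2002}, \cite{JuSaSoSu2017}. Its proof varies
the normal both as a vector and as a covector, a device found in \cite{Pa2014}. Our
contribution is the reduction of the full theorem to these facts, together with the
cancellation in Lemma \ref{corner}, which we have not seen elsewhere.

\paragraph{Plan of the paper.} The setting and the three lemmas are in
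\S\ref{sec_setting}. The theorem is stated and proved in \S\ref{sec_coupling}, and
\S\ref{sec_conclusion} concludes.

\section{Covariance properties and variations on a fixed region}\label{sec_setting}

\subsection{Geometric setting}

\paragraph{World-tube and faces.} Let $\M$ be an oriented manifold without boundary,
of dimension $n+1\geq3$, and let $\B$ be a compact orientable $n$-manifold with
smooth boundary. A \textit{world-tube} is an embedding $\Phi$ of
$\D=[\lambda_0,\lambda_1]\times\B$ into $\M$. The continuum occupies
$\N^-=\Phi(\D)$, and the exterior is $\N^+=\M\setminus\operatorname{int}\N^-$. Their
common boundary consists of the \textit{faces}
\[
\Sigma=\Phi([\lambda_0,\lambda_1]\times\partial\B),\qquad
\C=\Phi(\{\lambda_0,\lambda_1\}\times\B),
\]
which meet transversally along the corner $\partial\Sigma$. The face $\Sigma$ is
denoted $\partial_{\rm cont}\N$ in \cite{GB2025}.

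Fields on $\N^\pm$, and families of such fields, are called smooth when they extend
smoothly across the boundary. Stokes' theorem then holds on $\N^+$ for compactly
supported forms: extend the form to $\M$ and subtract the formula for $\N^-$.

\paragraph{Fields and preliminary junction conditions.} We fix a vector field $W$
on $\D$, usually $\partial_\lambda$, and a tensor field $\mathcal K$ on $\D$ with
$\Lie_W\mathcal K=0$. The world-tube transports them to
\[
w=\Phi_*W,\qquad \kappa=\Phi_*\mathcal K .
\]
Each region $\N^\pm$ carries a smooth Lorentzian metric $\g^\pm$ and a smooth
one-form $A^\pm$, with $F^\pm=\dd A^\pm$. We write $i^*$ for the pull-back to a face
and $[f]=f^+-f^-$ for a jump. On both faces we assume
\begin{equation}\label{prelim}
i^*\g^+=i^*\g^-=:h,\qquad i^*A^+=i^*A^-=:a,
\end{equation}
with $h$ nondegenerate. The vector $\partial_\lambda\Phi$ is timelike for $\g^-$, so
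$\Sigma$ is timelike.

\subsection{Covariance and the stress-energy-momentum tensor}

\paragraph{Lagrangian densities.} The continuum has a material Lagrangian density
$\mathscr L'$ that is materially and spacetime covariant. Material covariance is
what defines the associated spacetime density $\ell$, an $(n+1)$-form depending
pointwise and smoothly on its arguments, by
\[
\mathscr L'(j^1\Phi,A\circ\Phi,\dd A\circ\Phi,W,\mathcal K,\g\circ\Phi)
=\Phi^*\big[\ell(A,\dd A,\Phi_*W,\Phi_*\mathcal K,\g)\big].
\]
Spacetime covariance says that the left side takes the same value on $(\Phi,A,\g)$
and on $(\psi^{-1}\circ\Phi,\psi^*A,\psi^*\g)$, for every diffeomorphism $\psi$ of
$\M$. Equating the two right sides gives
\begin{equation}\label{cov}
\psi^*\big[\ell(A,F,w,\kappa,\g)\big]
=\ell(\psi^*A,\psi^*F,\psi^*w,\psi^*\kappa,\psi^*\g).
\end{equation}
We only use this for $\psi$ isotopic to the identity. For such $\psi$ it also holds
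for the Maxwell density $\ell_{\rm M}=-\frac12F\wedge\star F$. We set $\ell^-=\ell$
and $\ell^+=\ell_{\rm M}$.

\paragraph{Partial derivatives.} Let a dot denote the derivative at
$\varepsilon=0$ of a family of fields on a fixed region, and let a colon denote full
contraction, with indices raised by the relevant metric. With $w$ and $\kappa$ held
fixed, we write
\begin{equation}\label{partials}
\dot\ell^\pm=\frac{\partial\ell^\pm}{\partial\g}:\dot\g^\pm
+\dot A^\pm\wedge J^\pm+\dd\dot A^\pm\wedge\Pi^\pm .
\end{equation}
Thus the $n$-form $J^\pm$ and the $(n-1)$-form $\Pi^\pm$ are the derivatives of
$\ell^\pm$ with respect to $A$ and $F$. In particular $J^+=0$ and
$\Pi^+=-\star F^+$.

In coordinates, $\partial\ell/\partial F_{\mu\nu}$ is antisymmetric and is paired
with $\frac12\dot F_{\mu\nu}$. We define $\widehat\kappa$ by
$\Lie_\xi\kappa=\xi^\nu\partial_\nu\kappa+\widehat\kappa^{\,\mu}_{\,\nu}\partial_\mu\xi^\nu$,
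the indices of $\kappa$ being suppressed.

\begin{lemma}[Stress-energy-momentum tensor]\label{stress}
On $\N^-$ we have
\begin{equation}\label{SEM}
2\frac{\partial\ell}{\partial\g_{\mu\alpha}}\g_{\nu\alpha}
=\ell\,\delta^\mu_\nu+w^\mu\frac{\partial\ell}{\partial w^\nu}
-\frac{\partial\ell}{\partial\kappa}:\widehat\kappa^{\,\mu}_{\,\nu}
-\frac{\partial\ell}{\partial A_\mu}A_\nu
-\frac{\partial\ell}{\partial F_{\mu\alpha}}F_{\nu\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiate \eqref{cov} at an interior point $p$, along the flow of a compactly
supported vector field $\xi$ with $\xi(p)=0$. This gives
\[
\ell\,\partial_\mu\xi^\mu=\Big(
\frac{\partial\ell}{\partial A_\mu}A_\nu
+\frac{\partial\ell}{\partial F_{\mu\alpha}}F_{\nu\alpha}
-w^\mu\frac{\partial\ell}{\partial w^\nu}
+\frac{\partial\ell}{\partial\kappa}:\widehat\kappa^{\,\mu}_{\,\nu}
+2\frac{\partial\ell}{\partial\g_{\mu\alpha}}\g_{\nu\alpha}\Big)\partial_\mu\xi^\nu .
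\]
The matrix $\partial_\mu\xi^\nu(p)$ is arbitrary, so \eqref{SEM} holds at $p$. It
extends to the boundary by continuity.
\end{proof}

\subsection{Technical results on boundary and corner terms}

Let $(\N,\g)$ be one of the two regions, and let $\mu(\g)$ be its volume form. On a
face, let $\nn$ be the outward unit normal, and put
\[
\sigma=\g(\nn,\nn)=\pm1,\qquad \mu(h)=i^*\ii_\nn\mu(\g),\qquad
K(X,Y)=\g(\nabla_X\nn,Y),\qquad k=h:K .
\]
The Einstein--Hilbert action with its GHY term is
\[
\mathscr G(\N,\g)=\int_\N R(\g)\,\mu(\g)+2\int_{\partial\N}\sigma k\,\mu(h).
\]
To a variation of $\g$ and a face $\mathcal F$ we attach the $(n-1)$-form
\begin{equation}\label{beta}
\beta_{\mathcal F}=\sigma\,\ii_{\dot\nn}\ii_\nn\mu(\g).
\end{equation}
Its value at $p$ depends only on $\g(p)$, $\dot\g(p)$ and $T_p\mathcal F$, and it
does not change when $\nn$ is reversed.

\begin{lemma}[Variation on a fixed region]\label{gravity}
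For a compactly supported variation of $\g$,
\[
\dot{\mathscr G}=-\int_\N\Ein(\g):\dot\g\;\mu(\g)
+\sum_{\mathcal F}\Big(\int_{\mathcal F}\sigma\,(kh-K):\dot h\;\mu(h)
+\int_{\partial\mathcal F}\beta_{\mathcal F}\Big),
\]
where $\Ein$ is the Einstein tensor and the faces $\mathcal F$ are oriented as parts
of $\partial\N$.
\end{lemma}

\begin{proof}
Let $\dot\Gamma$ be the variation of the Levi-Civita connection. The Palatini
identity says that the Ricci tensor varies by
$\nabla_\lambda\dot\Gamma^\lambda_{\mu\nu}-\nabla_\nu\dot\Gamma^\lambda_{\lambda\mu}$,
and $\mu(\g)$ varies by $\frac12(\g:\dot\g)\mu(\g)$. Hence $R\,\mu(\g)$ varies by
\[
(-\Ein:\dot\g+\dv V)\,\mu(\g),\qquad
V^\lambda=\g^{\mu\nu}\dot\Gamma^\lambda_{\mu\nu}-\g^{\lambda\nu}\dot\Gamma^\mu_{\mu\nu}.
\]
By Stokes' theorem, $V$ contributes $\int_{\mathcal F}\sigma\,\g(V,\nn)\mu(h)$ on
each face. Take a fixed local frame $e_a$ of the face, and expand both traces in $V$
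in the frame $(e_a,\nn)$. The purely normal terms cancel, leaving
\[
\g(V,\nn)=P-Q,\qquad
P=h^{ab}\g\big(\dot\Gamma(e_a,e_b),\nn\big),\qquad
Q=h^{ab}\g\big(\dot\Gamma(e_a,\nn),e_b\big).
\]

The covector $\theta=\g(\nn,\cdot)$ annihilates the face for every $\varepsilon$, so
$\dot\theta=\alpha\theta$ for some function $\alpha$. Since $\theta(\nn)$ is
constant, $\dot\nn=\eta-\alpha\nn$ with $\eta$ tangent to the face. We now
differentiate two expressions for $k$. The first is
$k=-h^{ab}\theta(\nabla_{e_a}e_b)$. The second is the trace of the endomorphism
$X\mapsto\nabla_X\nn$ of $T\mathcal F$, whose variation is
$X\mapsto\dot\Gamma(X,\nn)+\nabla_X\dot\nn$. They give, respectively,
\[
\dot k=-K:\dot h+\alpha k-P
\qquad\text{and}\qquad
\dot k=Q+\dv_h\eta-\alpha k .
\]
Their sum reads $\g(V,\nn)+2\dot k=-K:\dot h+\dv_h\eta$. As $\mu(h)$ varies by
$\frac12(h:\dot h)\mu(h)$, the total contribution of the face is
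\[
\int_{\mathcal F}\sigma\big((kh-K):\dot h+\dv_h\eta\big)\mu(h).
\]
Finally $\sigma(\dv_h\eta)\mu(h)=\dd(\sigma\,\ii_\eta\mu(h))=\dd\,i^*\beta_{\mathcal F}$,
and we apply Stokes' theorem on the face.
\end{proof}

The last lemma is linear algebra at one point of the corner. We write
$\beta^\pm_{\mathcal F}$ for the form \eqref{beta} computed with $\g^\pm$.

\begin{lemma}[Cancellation at the corner]\label{corner}
Let $p\in\partial\Sigma$ and let $\tau$ be a covector with kernel $T_p\C$. Suppose
that $[\dot\g]$ vanishes on $T_p\Sigma\times T_p\Sigma$ and that, for one vector
$v\in T_p\M$ and both signs,
\begin{equation}\label{rank_one}
\dot\g^\pm(X,Y)=\tau(X)\,\g^\pm(v,Y)+\tau(Y)\,\g^\pm(v,X),\qquad X,Y\in T_p\M .
\end{equation}
Then $\beta^+_\Sigma-\beta^+_\C=\beta^-_\Sigma-\beta^-_\C$ on $T_p\partial\Sigma$.
\end{lemma}

\begin{proof}
If $\g^+=\g^-$ at $p$, then $\dot\g^+=\dot\g^-$ at $p$ and the claim is clear.
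Otherwise, choose $X\in T_p\Sigma$ with $\tau(X)=1$. Since $[\g]$ vanishes on
$T_p\C\times T_p\C$ and $T_p\M=T_p\C\oplus\mathbb RX$, the covector $[\g](X,\cdot)$
is nonzero. By \eqref{prelim} its kernel is $T_p\Sigma$. So
$0=[\dot\g](X,X)=2[\g](X,v)$ forces $v\in T_p\Sigma$.

In this case both sides vanish, as we now show, dropping the sign. For either face
and any vector $Z$ tangent to it, differentiating $\g(\nn,Z)=0$ gives
\[
\g(\dot\nn,Z)=-\tau(\nn)\,\g(v,Z)-\tau(Z)\,\g(v,\nn).
\]
The last term is zero, because $\tau(Z)=0$ for $\C$ and $\g(v,\nn)=0$ for $\Sigma$.
Thus $\dot\nn=-\tau(\nn)v$ modulo $\nn$, and
$\beta_{\mathcal F}=-\ii_v\ii_{\sigma\tau(\nn)\nn}\mu(\g)$. The vector
$\sigma\tau(\nn)\nn$ is the normal component of $\tau^\sharp$. It equals
$\tau^\sharp$ for $\C$, and $\tau^\sharp-Y$ for $\Sigma$, with $Y\in T_p\Sigma$.
Therefore $\beta_\Sigma-\beta_\C=\ii_v\ii_Y\mu(\g)$. This vanishes on
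$T_p\partial\Sigma$, since any $n+1$ vectors of $T_p\Sigma$ are linearly dependent.
\end{proof}

\section{Coupled field equations and junction conditions}\label{sec_coupling}

\paragraph{Action functional and variations.} With $\chi$ the gravitational coupling
constant, the total action of \cite{GB2025} is
\begin{equation}\label{action}
\mathscr S(\Phi,\g^\pm,A^\pm)
=\sum_\pm\Big(\int_{\N^\pm}\ell^\pm+\frac1{2\chi}\mathscr G(\N^\pm,\g^\pm)\Big).
\end{equation}
An \textit{admissible variation} is a smooth family
$(\Phi_\varepsilon,\g^\pm_\varepsilon,A^\pm_\varepsilon)$ that satisfies
\eqref{prelim} on the moving boundary, and for which
\begin{equation}\label{endpoints}
\zeta:=\delta\Phi\circ\Phi^{-1}=0,\qquad\delta\g^\pm=0,\qquad\delta A^\pm=0
\qquad\text{at the points of }\C .
\end{equation}
Here $\delta$ is the derivative at $\varepsilon=0$ at a fixed point. The fields
$w_\varepsilon=(\Phi_\varepsilon)_*W$ and
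$\kappa_\varepsilon=(\Phi_\varepsilon)_*\mathcal K$ and the region
$\N^-_\varepsilon=\Phi_\varepsilon(\D)$ then have the constrained Eulerian variations
\[
\delta w=-\Lie_\zeta w,\qquad\delta\kappa=-\Lie_\zeta\kappa,\qquad
\delta\N^-=\zeta|_{\partial\N^-}\big/T\partial\N^- .
\]
It makes no difference below whether \eqref{prelim} is imposed for all $\varepsilon$
or only to first order. As usual, variations have compact support. If $\M$ is not
compact, the integrals are taken over a fixed relatively compact open set containing
$\N^-$ and all the supports involved.

From now on, $\Sigma$ and $\C$ are oriented as parts of $\partial\N^-$. In the jumps
$[K]$ and $[k]$, both unit normals to $\Sigma$ point from $\N^-$ to $\N^+$.

\paragraph{The variational characterization.} We can now state the theorem.

\begin{theorem}[{\citealp[\S3]{GB2025}}]\label{main}
Let $\mathscr L'$ be materially and spacetime covariant, with spacetime density
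$\ell$, and let $(\Phi,\g^\pm,A^\pm)$ satisfy \eqref{prelim}. The following are
equivalent.
\begin{itemize}
\item[\bf (i)] $\delta\mathscr S=0$ for every admissible variation.
\item[\bf (ii)] The fields satisfy
\begin{equation}\label{system}
\left\{
\begin{array}{ll}
\displaystyle\dv^\nabla\frac{\partial\ell}{\partial\g}=0,\qquad\Lie_w\kappa=0
&\text{on }\N^-,\\[3mm]
\displaystyle\Ein(\g^\pm)\,\mu(\g^\pm)=2\chi\frac{\partial\ell^\pm}{\partial\g},
\qquad J^\pm+\dd\Pi^\pm=0\quad
&\text{on }\N^\pm,\\[3mm]
i^*[\g]=0,\qquad[K]=0&\text{on }\Sigma,\\[2mm]
i^*[F]=0,\qquad i^*[\Pi]=0&\text{on }\Sigma,
\end{array}
\right.
\end{equation}
where $\nabla$ is the Levi-Civita connection of $\g^-$, and the tensor
$2\g^-\!\cdot\partial\ell/\partial\g$ is given by \eqref{SEM}.
\end{itemize}
\end{theorem}

\begin{proof}
The expression \eqref{SEM} is Lemma \ref{stress}. We prove the equivalence in three
steps.

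\medskip
\noindent(1) \textit{Fixing the world-tube.} Consider an admissible variation, with
$|\varepsilon|$ small. Using a partition of unity, extend
$\partial_\varepsilon\Phi_\varepsilon\circ\Phi_\varepsilon^{-1}$ to a compactly
supported, $\varepsilon$-dependent vector field on $\M$. We still write $\zeta$ for
its value at $\varepsilon=0$. Its flow $\psi_\varepsilon$ satisfies
$\Phi_\varepsilon=\psi_\varepsilon\circ\Phi$. Hence $\psi_\varepsilon$ maps $\N^\pm$
onto $\N^\pm_\varepsilon$, and $\psi_\varepsilon^*w_\varepsilon=w$,
$\psi_\varepsilon^*\kappa_\varepsilon=\kappa$. By \eqref{cov} and the invariance of
$\mathscr G$ under isometries,
\[
\mathscr S(\Phi_\varepsilon,\g^\pm_\varepsilon,A^\pm_\varepsilon)
=\mathscr S(\Phi,\psi_\varepsilon^*\g^\pm_\varepsilon,\psi_\varepsilon^*A^\pm_\varepsilon).
\]
On the right, the regions, $w$ and $\kappa$ are fixed, and the other fields vary by
\[
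\dot\g^\pm=\delta\g^\pm+\Lie_\zeta\g^\pm,\qquad
\dot A^\pm=\delta A^\pm+\Lie_\zeta A^\pm .
\]
By \eqref{prelim}, $\dot h=i^*\dot\g^\pm$ and $\dot a=i^*\dot A^\pm$ do not depend on
the sign.

Since $\zeta$ vanishes on $\C$, its derivative at $p\in\C$ has the form
$X\mapsto\tau(X)v$, where $\ker\tau=T_p\C$. By \eqref{endpoints}, $\dot\g^\pm$ is
given at $p$ by \eqref{rank_one}, and $\dot A^\pm=A^\pm(v)\tau$. In particular
$\dot h=0$ and $\dot a=0$ on $\C$, and Lemma \ref{corner} applies at every point of
$\partial\Sigma$.

\medskip
\noindent(2) \textit{First variation.} Apply Lemma \ref{gravity} to both regions, and
use
\[
\dd\dot A\wedge\Pi=\dot A\wedge\dd\Pi+\dd(\dot A\wedge\Pi)
\]
in \eqref{partials}. The integrals over $\C$ vanish by step (1). The two regions
induce opposite orientations on each face, and the two faces induce opposite
orientations on the corner. So the corner terms add up to
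\[
\frac1{2\chi}\int_{\partial\Sigma}
\big((\beta^-_\Sigma-\beta^-_\C)-(\beta^+_\Sigma-\beta^+_\C)\big),
\]
which is zero by Lemma \ref{corner}. On $\Sigma$ we have $\sigma=1$, and the outward
normal of $\N^+$ is opposite to the one used in the jumps. What remains is
\begin{equation}\label{master}
\begin{aligned}
\delta\mathscr S={}&\sum_\pm\int_{\N^\pm}\Big\{
\Big(\frac{\partial\ell^\pm}{\partial\g}-\frac1{2\chi}\Ein(\g^\pm)\mu(\g^\pm)\Big):\dot\g^\pm
+\dot A^\pm\wedge\big(J^\pm+\dd\Pi^\pm\big)\Big\}\\
&+\int_\Sigma\Big\{\frac1{2\chi}\big([K]-[k]h\big):\dot h\;\mu(h)
-\dot a\wedge i^*[\Pi]\Big\}.
\end{aligned}
\end{equation}

\medskip
\noindent(3) \textit{Equivalence.} If {\bf (ii)} holds, every term of \eqref{master}
vanishes, which gives {\bf (i)}.

Conversely, assume {\bf (i)}. Let $b$ be a symmetric $2$-tensor field and $\omega$ a
one-form on $\M$, both compactly supported in $\M\setminus\C$. The family
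$(\Phi,\g^\pm+\varepsilon b,A^\pm+\varepsilon\omega)$ is admissible for small
$\varepsilon$, so \eqref{master} vanishes for $\dot\g^\pm=b$ and $\dot A^\pm=\omega$.
Taking supports disjoint from $\Sigma$ gives the second line of \eqref{system}, up to
the boundary by continuity. Only the integral over $\Sigma$ is then left. In it,
$i^*b$ and $i^*\omega$ are arbitrary near any point of $\Sigma\setminus\C$. Hence
\[
i^*[\Pi]=0\qquad\text{and}\qquad[K]=[k]h\qquad\text{on }\Sigma .
\]
The trace of the second equation is $[k]=n[k]$. As $n\geq2$, we get $[k]=0$ and
$[K]=0$.

The equation $\dv^\nabla(\partial\ell/\partial\g)=0$ follows from the Einstein
equation on $\N^-$ and the contracted Bianchi identity $\dv^\nabla\Ein=0$. The other
three conditions hold by construction: $\Lie_w\kappa=\Phi_*\Lie_W\mathcal K=0$, while
\eqref{prelim} gives $i^*[\g]=0$ and $i^*[F]=\dd\,i^*[A]=0$.
\end{proof}

\begin{remark}[The current at the boundary]\label{current}
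The proof in \cite{GB2025} uses the condition $i^*J^-=0$ on $\Sigma$, which is
checked there for the usual electromagnetic media. For an arbitrary covariant $\ell$
it follows from \eqref{system}, since
\[
i^*J^-=-\dd\,i^*\Pi^-=-\dd\,i^*\Pi^+=i^*J^+=0 .
\]
\end{remark}

\begin{remark}[The dimension]
The assumption $n\geq2$ is tacit in \cite{GB2025}, and the theorem needs it. For
$n=1$, both $\Ein$ and $K-kh$ vanish identically. With $\ell=0$ and $A^\pm=0$,
formula \eqref{master} then shows that every pair of metrics satisfying
\eqref{prelim} is critical, whatever the value of $[K]$.
\end{remark}

\section{Conclusion}\label{sec_conclusion}

In a covariant theory, moving the world-tube amounts to varying the metric and the
potential on a fixed region. The variational characterization of self-gravitating
electromagnetic continua therefore rests on the single formula \eqref{master}. This
formula also explains why the displacement of the surface yields no independent
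equation: $\zeta$ occurs in it only through $\dot\g^\pm$ and $\dot A^\pm$. The proof
of Theorem \ref{main} used no property of the Maxwell density other than covariance.
It applies unchanged to any smooth covariant exterior density $\ell^+(A,F,\g)$, such
as those of nonlinear electrodynamics.

{\footnotesize
\begin{thebibliography}{99}

\bibitem[Belinfante(1940)]{Be1940}
F.~J. Belinfante, On the current and the density of the electric charge, the energy,
the linear momentum and the angular momentum of arbitrary fields, \textit{Physica}
\textbf{7} (1940), 449--474.

\bibitem[Brown, Lau and York(2002)]{BrLaYo2002}
J.~D. Brown, S.~R. Lau and J.~W. York, Action and energy of the gravitational field,
\textit{Ann. Phys.} \textbf{297} (2002), 175--218; arXiv:gr-qc/0010024.

\bibitem[Cadogan and Poisson(2024)]{CaPo2024}
T.~Cadogan and E.~Poisson, Self-gravitating anisotropic fluid. III: Relativistic
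theory, arXiv:2406.03196 (2024).

\bibitem[Carter(1973)]{Ca1973}
B.~Carter, Elastic perturbation theory in general relativity and a variation
principle for a rotating solid star, \textit{Commun. Math. Phys.} \textbf{30} (1973),
261--286.

\bibitem[Darmois(1927)]{Da1927}
G.~Darmois, \textit{Les \'equations de la gravitation einsteinienne}, M\'emorial des
Sciences Math\'ematiques \textbf{25}, Gauthier-Villars, 1927.

\bibitem[Friedman and Schutz(1975)]{FrSc1975}
J.~L. Friedman and B.~F. Schutz, On the stability of relativistic systems,
\textit{Astrophys. J.} \textbf{200} (1975), 204--220.

\bibitem[Gay-Balmaz(2024)]{GB2024}
F.~Gay-Balmaz, General relativistic Lagrangian continuum theories. Part I: reduced
variational principles and junction conditions for hydrodynamics and elasticity,
\textit{J. Nonlinear Sci.} \textbf{34} (2024); arXiv:2202.06560.

\bibitem[Gay-Balmaz(2025)]{GB2025}
F.~Gay-Balmaz, General relativistic Lagrangian continuum theories. Part II:
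electromagnetic fluids and solids with junction conditions, arXiv:2511.18383 (2025).

\bibitem[Gibbons and Hawking(1977)]{GiHa1977}
G.~W. Gibbons and S.~W. Hawking, Action integrals and partition functions in quantum
gravity, \textit{Phys. Rev. D} \textbf{15} (1977), 2752--2756.

\bibitem[H\'aj\'{\i}\v{c}ek and Kijowski(1998)]{HaKi1998}
P.~H\'aj\'{\i}\v{c}ek and J.~Kijowski, Lagrangian and Hamiltonian formalism for
discontinuous fluid and gravitational field, \textit{Phys. Rev. D} \textbf{57}
(1998), 914; arXiv:gr-qc/9707020.

\bibitem[Hayward(1993)]{Ha1993}
G.~Hayward, Gravitational action for spacetimes with nonsmooth boundaries,
\textit{Phys. Rev. D} \textbf{47} (1993), 3275--3280.

\bibitem[Israel(1966)]{Is1966}
W.~Israel, Singular hypersurfaces and thin shells in general relativity,
\textit{Nuovo Cimento B} \textbf{44} (1966), 1--14.

\bibitem[Jubb et~al.(2017)]{JuSaSoSu2017}
I.~Jubb, J.~Samuel, R.~D. Sorkin and S.~Surya, Boundary and corner terms in the
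action for general relativity, \textit{Class. Quantum Grav.} \textbf{34} (2017),
065006; arXiv:1612.00149.

\bibitem[Mukohyama(2002)]{Mu2002}
S.~Mukohyama, Doubly covariant action principle of singular hypersurfaces in general
relativity and scalar-tensor theories, \textit{Phys. Rev. D} \textbf{65} (2002),
024028; arXiv:gr-qc/0108048.

\bibitem[Padmanabhan(2014)]{Pa2014}
T.~Padmanabhan, A short note on the boundary term for the Hilbert action,
\textit{Mod. Phys. Lett. A} \textbf{29} (2014), 1450037.

\bibitem[Rosenfeld(1940)]{Ro1940}
L.~Rosenfeld, Sur le tenseur d'impulsion-\'energie, \textit{M\'em. Acad. Roy. Belg.
Cl. Sci.} \textbf{18} (1940), 1--30.

\bibitem[Wald(1984)]{Wa1984}
R.~M. Wald, \textit{General Relativity}, University of Chicago Press, 1984.

\bibitem[York(1972)]{Yo1972}
J.~W. York, Role of conformal three-geometry in the dynamics of gravitation,
\textit{Phys. Rev. Lett.} \textbf{28} (1972), 1082--1085.

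\end{thebibliography}
}

\end{document}
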